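\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[Specializations of iterated Galois groups]{Specializations of iterated Galois groups and their fixed-point proportion}
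\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prime density problems for a rational function $f$ over a number field $K$ are governed by the fixed-point proportion of its iterated Galois group at an algebraic base point $\alpha$. The known general computations of this proportion concern a transcendental base point.

We pass from the transcendental to the algebraic case for every post-critically infinite $f$, assuming no conjecture. If the arithmetic iterated Galois group has fixed-point proportion zero, then the fixed-point proportion at $\alpha$ tends to zero as $\alpha$ ranges over all points of bounded degree without a preimage in $K(\alpha)$. The converse also holds. This rests on a uniform large image theorem: at each level, the Galois groups at all but finitely many such $\alpha$ contain the image of one fixed subgroup with finitely many orbits and positive Hausdorff dimension. For polynomials whose finite critical points all wander, their index is bounded independently of the level.
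\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Let $K$ be a number field and let $f\in K(x)$ have degree $d\ge 2$. We write $f^n$ for its $n$th iterate. For $\alpha\in\PP^1(\Kb)$, consider the groups
$$G_m(\alpha):=\Gal\big(K(f^{-m}(\alpha))/K(\alpha)\big)\quad\text{and}\quad G_\infty(\alpha):=\varprojlim G_m(\alpha).$$
The \textit{iterated Galois group} $G_\infty(\alpha)$ acts on the rooted tree of iterated preimages of~$\alpha$. A transcendental base point $t$ gives a $d$-regular rooted tree $T$ and two closed subgroups $G\trianglelefteq A$ of $\Aut(T)$. These are the \textit{geometric} iterated Galois group $G$, taken over $\Kb(t)$, and the \textit{arithmetic} one $A$, taken over $K(t)$. Let $\pi_m$ denote restriction to the first $m$ levels. Unless $\alpha$ is a critical value of $f^m$, specialization embeds $G_m(\alpha)$ in $\pi_m(A)$, uniquely up to conjugacy.

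The \textit{fixed-point proportion} $\FPP$ of any of these profinite groups is the Haar measure of the set of elements fixing an end of the tree. Its interest comes from the following problem. For $a\in\PP^1(K(\alpha))$, put
$$P_f(a,\alpha):=\{\mathfrak p\text{ prime of }K(\alpha): f^n(a)\equiv\alpha \bmod \mathfrak p\text{ for some }n\text{ with }f^n(a)\ne\alpha\}.$$
Thus $P_f(a,0)$ consists of the primes dividing a non-zero term of the orbit of $a$. If $\alpha$ is not periodic, $P_f(\alpha,\alpha)$ consists of the primes modulo which it becomes periodic. The upper density of $P_f(a,\alpha)$ is at most $\FPP(G_\infty(\alpha))$. Odoni used this bound to treat Sylvester's sequence \cite{Odoni1}, and it has since been applied to several special families \cite{JonesLMS,JonesManes,HJM}.

For a transcendental base point much is now known. Fari\~na-Asategui and Radi proved that $\FPP(G)=0$ for every polynomial not conjugate to a Chebyshev polynomial or its negative \cite[Theorem 2]{FR}, and Radi extended this to a large class of rational functions \cite[Theorem 7]{Radi}. To obtain information on primes, one must then solve what is called in \cite{FR} the \textit{specialization problem}, that is, compare $G_\infty(\alpha)$ with $A$.

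Let $C_f$ be the critical set of $f$ and $P_f:=\bigcup_{n\ge1}f^n(C_f)$. We consider the typical situation in which $f$ is \textit{post-critically infinite}, meaning that $P_f$ is infinite. Apart from special families, there have been two approaches to the specialization problem for such maps. The first yields finite index theorems in small degree, assuming the ABC conjecture or conjectures of Vojta together with an irreducibility hypothesis on all the iterates \cite{GNT,BridyTucker}. The second applies Hilbert's irreducibility theorem at one level $m$. It bounds the density by a given $\eps>0$ outside a thin set \cite{Odoni2,Juul}; the closest result to ours is that of K\"onig, Neftin and Rosenberg \cite[Corollary 1.3]{KNR}. This thin set depends on $\eps$, and it is made of the images of more and more curves as $\eps$ decreases.

We show that the only curves that matter are the ones given by the iterates of~$f$. For integers $D,k\ge1$, let
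$$\cX(D,k):=\{\alpha\in\PP^1(\Kb): [K(\alpha):K]\le D\text{ and }\alpha\notin f^k(\PP^1(K(\alpha)))\}.$$
By Northcott's theorem, every non-periodic point lies in one of these sets. Our main result holds uniformly over all number fields of bounded degree:

\begin{Theorem}
\label{Theorem: FPP}
Let $K$ be a number field and let $f\in K(x)$ be post-critically infinite. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\FPP(A)=0$;
\item for all $D,k\ge1$ and $\eps>0$, only finitely many $\alpha\in\cX(D,k)$ satisfy
$$\FPP(G_\infty(\alpha))\ge\eps.$$
\end{enumerate}
Moreover, if $\FPP(G)=0$, then both hold over some finite extension of $K$.
\end{Theorem}

By \cite[Theorem 2]{FR}, the last assertion applies to every post-critically infinite polynomial. No extension is needed when $A=G$ and $\FPP(G)=0$, nor when $G$ has finite index in $\Aut(T)$. For the original problem on primes we obtain:

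\begin{Corollary}
\label{Corollary: primes}
Let $f\in K(x)$ be post-critically infinite with $\FPP(A)=0$, and let $\eps>0$. Let $\mathcal E$ be the set of those $\alpha\in\PP^1(\Kb)$ for which $P_f(a,\alpha)$ has upper density at least $\eps$ for some $a\in\PP^1(K(\alpha))$. Then:
\begin{enumerate}[\normalfont(i)]
\item $\mathcal E\cap\cX(D,k)$ is finite for all $D,k\ge1$;
\item for every $\eta>0$, the set $\mathcal E\cap\PP^1(K)$ has $O(X^\eta)$ points of multiplicative height at most $X$.
\end{enumerate}
\end{Corollary}

Behind Theorem \ref{Theorem: FPP} there is a large image theorem, which requires nothing of $f$ beyond one wandering critical point. Recall that a closed subgroup $\cN\le\Aut(T)$ has positive Hausdorff dimension if $\liminf_m d^{-m}\log|\pi_m(\cN)|>0$.

\begin{Theorem}
\label{Theorem: large image}
Let $f\in K(x)$ be post-critically infinite and let $D,k\ge1$. There is a closed subgroup $\cN\le G$, normal in $A$, with finitely many orbits on $\partial T$ and positive Hausdorff dimension, with the following property. For every $m\ge1$,
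$$G_m(\alpha)\ge\pi_m(\cN)$$
for all but finitely many $\alpha\in\cX(D,k)$.
\end{Theorem}

The point is that $\cN$ does not depend on $m$. In particular, there are constants $C,c>0$, independent of $m$, such that for all but finitely many $\alpha\in\cX(D,k)$ the set $f^{-m}(\alpha)$ splits into at most $C$ Galois orbits and $|G_m(\alpha)|\ge \exp(cd^m)/C$. For most maps we can also bound the index:

\begin{Theorem}
\label{Theorem: index}
Assume that $f\in K[x]$ is a polynomial all of whose finite critical points have infinite orbit, or that $f\in K(x)$ is post-critically infinite and $G$ has finite index in $\Aut(T)$. For all $D,k\ge1$ there is a constant $C$ such that, for every $m\ge1$,
$$|\pi_m(A):G_m(\alpha)|\le C$$
for all but finitely many $\alpha\in\cX(D,k)$.
\end{Theorem}

Theorems \ref{Theorem: large image} and \ref{Theorem: index} are level-by-level arboreal analogues of the uniform open image theorems of Cadoret and Tamagawa for $\ell$-adic representations \cite{CT1,CT2}. Theorem~\ref{Theorem: index} uses a recent finiteness theorem of Zhu \cite{Zhu}. For the related question of which fibres of a composite polynomial are reducible, see \cite{KN}.

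Let us be explicit about what is not proved. The finite exceptional sets are ineffective and depend on $m$ or $\eps$. In the $\ell$-adic setting one level controls all the others, because the Frattini subgroup is open, and no such principle is available here. So we obtain neither density exactly zero nor finite index in $A$ at an individual base point.

Let us describe the proofs. Inertia at the far end of a wandering critical orbit is supported on a single small subtree. It generates a subgroup $N$ over which $G$ branches, and a genus count shows that $N$ has finitely many orbits. We take for $\cN$ a product of copies of $M=\overline{[N,N]}$.

Suppose that one subgroup occurs as $G_m(\alpha)$ for infinitely many $\alpha$ of bounded degree. Faltings' theorem and the Castelnuovo--Severi inequality then bound the ramification of the corresponding curve over \emph{every} intermediate curve. This step follows ideas of Abramovich--Harris and Frey \cite{AH,Frey}, and is a variant of results of Vojta and Song--Tucker \cite{Vojta,SongTucker}. On the other hand, each copy of $M$ missing from the subgroup forces a definite amount of ramification. This is a quantitative double commutator lemma, of the kind used for invariant random subgroups by Bencs--T\'oth and Zheng \cite{BT,Zheng}. The main new step is to compare the two estimates at all levels simultaneously. It shows that the missing copies at a deep level all lie below a single vertex of level $k$, and this vertex is a rational preimage of $\alpha$.

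Finally, $\cN$ may have infinite index in $A$, so the equality $\FPP(A)=0$ does not formally say anything about a given coset of $\cN$. We deal with all cosets by the martingale strategy of Jones \cite{JonesComp}, applied to fixed \emph{orbits} instead of fixed vertices. This process is always a martingale, so the martingale hypothesis of \cite{FR,Radi} is not needed. The use of deep projections of a subgroup is inspired by the mixing groups of \cite{FR}.

\subsection*{\textit{\textmd{Organization}}}

In Section \ref{section: groups} we construct $N$ and $M$. Section \ref{section: bounded} contains the group-theoretic core of the argument. In Section \ref{section: specializations} we prove Theorems \ref{Theorem: large image} and \ref{Theorem: index}, and in Section \ref{section: FPP} we prove Theorem \ref{Theorem: FPP} and Corollary \ref{Corollary: primes}.

\subsection*{\textit{\textmd{Notation}}}

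Groups act on the right. We write $g^y=y^{-1}gy$ and $[y,z]=y^{-1}z^{-1}yz$, and $\mu_H$ is the Haar probability measure of a profinite group $H$. From now on $f\in K(x)$ is post-critically infinite.

\section{Iterated Galois groups of post-critically infinite maps}
\label{section: groups}

We recall the self-similar structure of $A$ and $G$, and then study the subgroup generated by inertia along the wandering critical orbits.

\subsection{Sections and inertia}

Identify $T$ with the free monoid on $d$ letters. We write $\cL_n$ for its $n$th level, $T_v$ for the subtree at $v$, and $\partial T$ for its space of ends. The \textit{section} $g|_v$ of $g\in\Aut(T)$ is defined by $(vw)^g=v^gw^{g|_v}$. For $H\le\Aut(T)$, we denote vertex and level stabilizers by $\st_H(v)$ and $\St_H(n)$, and we put
$$H_v:=\{h|_v:h\in\st_H(v)\}.$$
We write $v\ast g$ for the automorphism that is trivial outside $T_v$ and has section $g$ at~$v$, and we set
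$$H[n]:=\prod_{v\in\cL_n}v\ast H.$$
Note that $(v\ast g)^a=v^a\ast g^{a|_v}$.

We label the preimages of $t$ as in \cite[Section 3]{AdamsHyde} and \cite[Section 5.1]{FR}, using $\Kb$-automorphisms of $\overline{K(t)}$ that send $t$ to its $d$ preimages. With this labeling $G$ is \textit{fractal}: it contains the sections of its elements, it is transitive on each level, and $G_v=G$ for all $v$. The labeling automorphisms fix the constants, and $A/G$ is the Galois group of the constant field extension, so
\begin{equation}
\label{equation: sections}
a|_v\in aG\qquad\text{for all }a\in A\text{ and }v\in T.
\end{equation}
It follows that, given $a\in A$ and $v,w\in\cL_n$, some element of $aG$ maps $v$ to $w$ and has section $a$ at $v$. Hence, if $H$ is normal in $A$, then $H_v$ is normal in $A$ and depends only on the level of $v$.

For $p\in\PP^1(\Kb)$, the inertia subgroups of $G$ at $p$ are procyclic and form one conjugacy class. They are non-trivial exactly when $p\in P_f$. If $I$ is one of them, its orbits on $\cL_n$ correspond to the points $z\in f^{-n}(p)$. The orbit corresponding to $z$ has length equal to the local degree $e_{f^n}(z)$, and for $v$ in this orbit $I_v$ is an inertia subgroup at $z$; see \cite[Proposition 5.1]{FR}. For each $p$ we fix a topological generator $\tau_p$ of an inertia subgroup at $p$.

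\subsection{Two branching subgroups}

Call $p\in P_f$ \textit{free} if it is not a critical value of $f$ and exactly one point of $f^{-1}(p)$ lies in $P_f$. All but finitely many points of $P_f$ are free. Indeed, only finitely many points of $P_f$ are preperiodic or critical values, and any other non-free point is the first common point of two wandering critical orbits. Let
$$W:=\{p\in P_f: p\text{ is not preperiodic and }f^j(p)\text{ is free for all }j\ge1\}.$$
Then $W$ is stable under $\Gal(\Kb/K)$, we have $f(W)\subseteq W$, and $P_f\setminus W$ is finite. In particular $W\neq\emptyset$.

\begin{definition}
Let $N$ be the closed subgroup of $G$ generated by all inertia subgroups at points of $W$, and let $M:=\overline{[N,N]}$.
\end{definition}

Both groups are normal in $A$. The quotient $G/N$ is the Galois group of an extension of $\Kb(t)$ with finitely many branch points, so it is topologically finitely generated.

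We fix once and for all a point $q\in W$ and an integer $\ell\ge1$ such that $\tau_q$ acts non-trivially on $\cL_\ell$. As $N$ is normal in $G$, it fixes no vertex of $\cL_\ell$. The next lemma is close to \cite[Section 3]{Zhu}.

\begin{lemma}
\label{lemma: branching}
Let $p\in W$ and $j\ge0$. The inertia subgroups at $f^j(p)$ are the groups $v\ast I$, where $v\in\cL_j$ and $I$ is an inertia subgroup at $p$. Consequently, $N[j]$ is topologically generated by the inertia subgroups at the points of $f^j(W)$, and
$$N[j+1]\le N[j]\le G\quad\text{and}\quad M[j+1]\le M[j]\le G.$$
All these subgroups are normal in $A$.
\end{lemma}

\begin{proof}
By induction on $j$, the point $f^j(p)$ is not a critical value of $f^j$, and $p$ is the only point of $P_f$ in $f^{-j}(f^j(p))$. Thus an inertia subgroup at $f^j(p)$ fixes $\cL_j$ pointwise. Its sections are trivial at all vertices of $\cL_j$ but one, where they form an inertia subgroup at $p$. So it has the form $v\ast I$. Since $G$ is fractal, all groups of this form are conjugate in $G$. The remaining assertions follow from $f(W)\subseteq W$ and the formula for $(v\ast g)^a$.
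\end{proof}

\begin{lemma}
\label{lemma: orbits N}
The group $N$ has finitely many orbits on $\partial T$.
\end{lemma}

\begin{proof}
Write $q=f^j(c)$ with $c\in C_f$ and $j\ge1$. Let $n\ge j$, and let $b$ be the number of $N$-orbits on $\cL_n$. It is enough to bound $b$ independently of $n$.

Take $x\in f^{-n}(t)$ and put $y:=f^{n-j}(x)$. The fixed field $F$ of $N\st_G(x)$ is a subfield of $\Kb(x)$ of degree $b$ over $\Kb(t)$, and it is unramified above $q$. The compositum $E:=F(y)$ has genus zero by L\"uroth's theorem, and $[E:F]\le d^j$.

The extension $E/\Kb(y)$ has degree at least $b/d^j$ and is unramified above $y=c$. So at least $b/d^j$ places of $E$ lie above $y=c$. Each of them is ramified over $\Kb(t)$, and therefore over $F$. The Riemann--Hurwitz formula for $E/F$ gives $b/d^j\le 2d^j-2$.
\end{proof}

Let $r$ be the number of $N$-orbits on $\partial T$. The orbits of $N$ on a level are permuted transitively by $G$, so each $N$-orbit on $\cL_n$ has at least $d^n/r$ elements.

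\begin{lemma}
\label{lemma: orbits M}
We have $M_v\ge N$ for $v\in\cL_\ell$. For every $n\ge0$, the group $M[n]$ has finitely many orbits on $\partial T$ and positive Hausdorff dimension.
\end{lemma}

\begin{proof}
Choose $h\in N$ with $v^h\ne v$. For $g\in N$ we have $v\ast g\in N$, and the element $[h,v\ast g]\in M$ fixes $v$ and has section $g$ there. Hence $M_v\ge N$. It follows that $M$ has at most $rd^\ell$ orbits and that $M[n]$ has at most $rd^{\ell+n}$.

It also follows that $\pi_{2\ell}(M)\neq1$. For $m\ge n+2\ell$ we have $M[n]\ge M[m-2\ell]$, so $|\pi_m(M[n])|\ge 2^{d^{m-2\ell}}$.
\end{proof}

\section{Subgroups with bounded ramification}
\label{section: bounded}

For a closed subgroup $H\le G$ and $p\in W$, put
$$\eps_p(H):=\mu_G(\{y\in G:\tau_p^y\notin H\}).$$
If $H$ is open, this is the proportion of the cosets of $H$ moved by $\tau_p$.

\begin{definition}
Let $B\ge1$ be an integer. A closed subgroup $H\le G$ is \textit{$B$-bounded} if
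\begin{equation}
\label{equation: bounded}
|G:H\St_G(j)|\cdot\sum_{p\in f^j(W)}\eps_p(H)\le B\qquad\text{for every }j\ge0.
\end{equation}
\end{definition}

In Section \ref{section: specializations} we will see that the subgroups arising from infinitely many specializations are of this kind. Here we determine their structure.

\subsection{A commutator lemma}

We say that a vertex $w$ is \textit{bad} for $H$ if $w\ast M\not\le H$. By Lemma \ref{lemma: branching}, the ancestors of a bad vertex are bad. The set of bad vertices is invariant under the normalizer of $H$ in $A$.

\begin{lemma}
\label{lemma: commutator}
Let $H\le G$ be closed, let $w$ be bad for $H$, and let $g\in G$ satisfy $w^g\ne w$. Then
$$\mu_N(\{y\in N: g^{w\ast y}\notin H\})\ge 1/8.$$
\end{lemma}

\begin{proof}
We identify $N$ with $w\ast N$. Assume that $S:=\{y\in N:g^y\in H\}$ has measure greater than $7/8$. Replacing $g$ by $g^y$ for some $y\in S$, we may assume that $g\in H$. For $y\in S$, the group $H$ contains
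$$c(y):=g^{-1}g^y=(y^{-1})^g\cdot y.$$
The first factor is supported on $T_{w^g}$, so it centralizes $N$. Thus every $y\in S$ normalizes $H\cap N$. A set of measure greater than $1/2$ generates $N$, so $H\cap N$ is normal in $N$.

If $y$, $z$ and $yz$ all lie in $S$, then $H$ contains
$$c(y)c(z)c(yz)^{-1}=[y,z]^g,$$
and hence it contains $[y,z]$. This happens for a set of pairs $(y,z)$ of measure greater than $5/8$. In a non-abelian finite group at most $5/8$ of all pairs commute \cite{Gustafson}. Therefore all finite continuous quotients of $N/(H\cap N)$ are abelian. Then $w\ast M\le H$, a contradiction.
\end{proof}

\subsection{The bad vertices}

We now play Lemma \ref{lemma: commutator} against \eqref{equation: bounded}.

\begin{theorem}
\label{theorem: bad vertices}
Let $H\le G$ be $B$-bounded, let $k\ge1$, and put
$$n:=k+\ell+64B^2rd^{k+2\ell}.$$
Then the vertices of $\cL_n$ that are bad for $H$, if there are any, all lie below a single vertex of $\cL_k$.
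\end{theorem}

\begin{proof}
For $j\le n$, let $E_j\subseteq\cL_j$ be the set of ancestors of bad vertices of level $n$. Put
$$\delta_j:=|E_j|/d^j,\qquad \eps_j:=\eps_{f^j(q)}(H)\qquad\text{and}\qquad c:=1/(8d^\ell).$$
Assume that $E_k$ contains two distinct vertices $x$ and $x'$, and let $k\le j\le n-\ell$.

We first show that
\begin{equation}
\label{equation: lower bound}
\eps_j\ge c\,\delta_j.
\end{equation}
Let $\tau:=\tau_{f^j(q)}$. By Lemma \ref{lemma: branching}, it is supported below one vertex of $\cL_j$ and it moves some vertex of $\cL_{j+\ell}$. For each $u\in E_j$, choose a bad vertex $w_u\in\cL_{j+\ell}$ below $u$, and let
$$\Omega_u:=\{y\in G:\tau^y\text{ moves }w_u\}.$$
These sets are pairwise disjoint, and each has measure at least $d^{-j-\ell}$ by level-transitivity. Moreover, $\Omega_u$ is a union of cosets $y(w_u\ast N)$. By Lemma \ref{lemma: commutator}, at least one eighth of each such coset consists of elements $y'$ with $\tau^{y'}\notin H$. Summing over $u$ gives \eqref{equation: lower bound}.

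Next we count the translates of the set $E_j$ under $G$. Let $s$ be their number. As $H\St_G(j)$ preserves $E_j$, we have $s\le|G:H\St_G(j)|$. By level-transitivity, every vertex of $\cL_j$ lies in exactly $s\delta_j$ translates. By \eqref{equation: lower bound} and \eqref{equation: bounded},
$$s\delta_j\le |G:H\St_G(j)|\cdot\eps_j/c\le B/c.$$

The set $E_j$ has a vertex below $x$, and this vertex is fixed by $x'\ast N$. Hence $E_j$ has at most $B/c$ translates under $x'\ast N$. But $E_j$ also has a vertex below $x'$. The union of these translates contains its orbit under $x'\ast N$, which has at least $d^{j-k}/r$ elements. Therefore $\delta_j\ge c/(Brd^k)$, and \eqref{equation: lower bound} yields
$$\eps_j\ge\frac{c^2}{Brd^k}=\frac{1}{64Brd^{k+2\ell}}.$$
This holds for $64B^2rd^{k+2\ell}+1$ values of $j$. So $\sum_{p\in W}\eps_p(H)>B$, which contradicts \eqref{equation: bounded} at level $0$.
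\end{proof}

\section{Specializations}
\label{section: specializations}

In this section we show that infinitely many specializations give rise to a bounded subgroup, and we deduce Theorems \ref{Theorem: large image} and \ref{Theorem: index}.

\subsection{Curves with many points of bounded degree}

We need two classical results. The first is Faltings' theorem \cite{Faltings}: the rational points of a closed subvariety of an abelian variety over a number field lie in finitely many translates of abelian subvarieties contained in it. The second is the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Stichtenoth}: if a function field of genus $g$ over $\Kb$ is the compositum of two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then
$$g\le n_1g_1+n_2g_2+(n_1-1)(n_2-1).$$

\begin{proposition}
\label{proposition: bounded}
Let $\St_A(m)\le V\le A$. Assume that $G_m(\alpha)$ is conjugate to $\pi_m(V)$ for infinitely many $\alpha$ of degree at most $D$ over $K$. Then $|A:VG|\le D$, and $H:=V\cap G$ is $8D$-bounded.
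\end{proposition}

\begin{proof}
The fixed field of $V$ is the function field of a smooth projective geometrically integral curve $Y$ over a finite extension $K'$ of $K$, with $[K':K]=|A:VG|$. The field $\Kb(Y)$ is the fixed field of $H$. We discard the critical values of $f^m$ from the given points $\alpha$. For the others $G_m(\alpha)$ is a decomposition group, so $Y$ has a closed point $P$ above $\alpha$, unramified over the $t$-line, with residue field $K(\alpha)$. In particular $[K':K]\le D$.

We claim that $h^0(2P)\ge2$ for one of these points. We may restrict to infinitely many points of the same degree $e\le D$ over $K'$, and we may assume that $h^0(P)=1$ for all of them. Their classes are then distinct rational points of the subvariety of effective classes in $\mathrm{Pic}^e(Y)$. By Faltings' theorem, this subvariety contains $[P]+J$ for one of the points $P$ and some non-zero abelian subvariety $J$ of the Jacobian. For each $b\in J(\Kb)$ the classes $[P]+b$ and $[P]-b$ are effective, and their sum is $[2P]$. The divisor $2P$ has only finitely many effective subdivisors over $\Kb$, so it is not the only member of its linear system. This proves the claim.

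Choose a non-constant $h\in K'(Y)$ with polar divisor $P$ or $2P$. Its degree $\gamma$ is at most $2D$. Let $P_0$ be the place of $K'(t,h)$ below $P$. Every place above $P_0$ is a pole of $h$, so $P$ is the only one. It is unramified over $P_0$. It also has residue degree $1$, because its residue field is generated by the value of $t$. Hence $K'(Y)=K'(t,h)$.

Now let $j\ge0$, let $U:=H\St_G(j)$ and $s:=|U:H|$, and let $Y_U$ be the curve over $\Kb$ corresponding to $U$. Its function field contains $t$, so together with $h$ it generates $\Kb(Y)$. By the Castelnuovo--Severi inequality,
$$g(Y)\le s\,g(Y_U)+(s-1)(\gamma-1).$$
So the ramification divisor of $Y\to Y_U$ has degree
$$2g(Y)-2-s(2g(Y_U)-2)\le2\gamma(s-1)\le4Ds.$$

Let $p\in f^j(W)$. By Lemma \ref{lemma: branching} we have $\tau_p\in\St_G(j)$, so $Y_U$ is unramified above~$p$. The points above $p$ therefore contribute to this divisor the number $|G:H|$ minus the number of cycles of $\tau_p$ on the cosets of $H$. That is at least $\frac12|G:H|\eps_p(H)$. Summing over $p$ and dividing by $s$, we obtain \eqref{equation: bounded} with $B=8D$.
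\end{proof}

\subsection{Large image}

\begin{proof}[Proof of Theorem \ref{Theorem: large image}]
Let $n$ be the integer of Theorem \ref{theorem: bad vertices} for $k$ and $B=8D$, and put $\cN:=M[n]$. By Lemmas \ref{lemma: branching} and \ref{lemma: orbits M}, it is normal in $A$ and has finitely many orbits and positive Hausdorff dimension.

It is enough to treat $m\ge k$. The group $\pi_m(A)$ has finitely many subgroups. So, after discarding finitely many $\alpha\in\cX(D,k)$, each $G_m(\alpha)$ is conjugate to a subgroup $\pi_m(V)$, with $V\ge\St_A(m)$, which occurs for infinitely many points of $\cX(D,k)$. By Proposition~\ref{proposition: bounded}, the group $H=V\cap G$ is $8D$-bounded.

Assume that some vertex of $\cL_n$ is bad for $H$. By Theorem \ref{theorem: bad vertices}, all such vertices have the same ancestor in $\cL_k$. As $V$ normalizes $H$, it fixes this ancestor. Then $f^{-k}(\alpha)$ has a $K(\alpha)$-rational point, contrary to $\alpha\in\cX(D,k)$. Hence no vertex of $\cL_n$ is bad, that is, $\cN\le H$.
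\end{proof}

\subsection{Bounded index}

\begin{lemma}
\label{lemma: N open}
Under either hypothesis of Theorem \ref{Theorem: index}, the group $N$ is open in $G$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial whose finite critical points all wander. By \cite[Theorem~1.2]{Zhu}, for every finite set $S\subset\Kb$, the maximal Galois subextension of the geometric preimage tower unramified outside $S\cup\{\infty\}$ is finite. Since $P_f\setminus W$ is finite, so is $G/N$.

Assume instead that $G$ contains $\Aut(T)[j]$ for some $j\ge\ell$. Let $v\in\cL_j$ and let $h\in N$ move $v$. For $y,z\in v\ast\Aut(T)$ we have $[y,z]=[[h,y],z]\in N$. So the image of $\Aut(T)[j]$ in $G/N$ is abelian. It has exponent at most $2$, like the abelianization of $\Aut(T)$. It is also open in the topologically finitely generated group $G/N$. Hence it is finite, and so is $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: index}]
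We keep the notation $n$, $V$ and $H$ from the proof of Theorem~\ref{Theorem: large image}, so that $H\ge M[n]$. Since $|A:V|\le D|G:H|$, it suffices to bound $|G:H|$. By Lemma~\ref{lemma: N open}, the index
$$i:=|G:N[n]|\le|\pi_n(G)|\cdot|G:N|^{d^n}$$
is finite.

Let $p\in f^n(W)$, so that $\tau_p\in N[n]$. As $N[n]/M[n]$ is abelian, the class of $\tau_p^y$ modulo $M[n]$ depends only on $yN[n]$. So it takes at most $i$ values, and either $H$ contains all conjugates of $\tau_p$ or $\eps_p(H)\ge1/i$. By \eqref{equation: bounded} at level $0$, the second case occurs for at most $8Di$ points $p$.

An orbit that reaches $p$ meets each critical point at most once, so the order of $\tau_p$ divides $e:=\prod_{c\in C_f}e_f(c)$. By Lemma \ref{lemma: branching}, the abelian group $N[n]/(H\cap N[n])$ is thus generated by at most $8Di^2$ elements of order dividing $e$. We conclude that
\[|\pi_m(A):G_m(\alpha)|=|A:V|\le Di\,e^{8Di^2}.\qedhere\]
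\end{proof}

\section{Fixed-point proportion of cosets}
\label{section: FPP}

For a closed subgroup $H\le A$ and $a\in A$, we write $\FPP(aH)$ for the measure of the set of $y\in H$ such that $ay$ fixes an end. The goal of this section is to show that $\FPP(A)=0$ forces $\FPP(aM)=0$ for \emph{every} $a\in A$, and to deduce Theorem \ref{Theorem: FPP}.

\subsection{The fixed-orbit process}

The orbits of $M$ on $\partial T$ are closed and finite in number, hence open. Fix $s$ such that each of them is a union of sets $\partial T_v$ with $v\in\cL_s$. The group $A$ permutes the orbits of $M[n]$, and we define
$$Z_n(a):=\#\{\text{orbits of }M[n]\text{ on }\partial T\text{ preserved by }a\}.$$
This is a class function on $A$. It depends only on $\pi_{n+s}(a)$, and it is constant on the cosets of $M[n]$. Furthermore,
\begin{equation}
\label{equation: recursion}
Z_{n+j}(a)=\sum_{u\in\cL_n,\ u^a=u}Z_j(a|_u).
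\end{equation}
An element $a$ fixes an end if and only if $Z_n(a)\ge1$ for all $n$.

By the orbit-counting lemma for cosets, the average of $Z_{n+1}$ over $aM[n]$ equals $Z_n(a)$. Thus, on each coset of $M$, the process $\{Z_n\}_{n\ge0}$ is a martingale for the filtration by cosets of the groups $M[n]$. It takes non-negative integer values, so it is eventually constant almost surely.

We say that $a\in A$ is \textit{rigid} if every $Z_j$ is constant on $aM$. In this case $Z_j(a)=Z_0(a)$ for all $j$. The rigid elements form a closed subset of $A$.

\begin{lemma}
\label{lemma: martingale}
Let $a\in A$. If $aG$ contains no rigid element $b$ with $Z_0(b)\ge1$, then $\FPP(aM)=0$.
\end{lemma}

\begin{proof}
The sets $\{b\in A: Z_j\text{ is not constant on }bM\}$ are open, and they increase with $j$ by the martingale property. They cover the compact set $\{b\in aG:Z_0(b)\ge1\}$, so one value of $j$ works for all such $b$. On $bM$, the function $Z_j$ then takes any given value with probability at most $1-\eta$, where $\eta:=|\pi_{j+s}(M)|^{-1}$.

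Consider a coset $gM[n]\subseteq aM$ with $Z_n(g)\ge1$. The sections of a random element of this coset at the vertices $u\in\cL_n$ fixed by $g$ are independent and uniformly distributed in the cosets $g|_uM$. These cosets lie in $aG$ by \eqref{equation: sections}, and $Z_0(g|_u)\ge1$ for at least one $u$. Conditioning on the other sections and using \eqref{equation: recursion}, we see that $Z_{n+j}\ne Z_n$ with probability at least $\eta$ on $gM[n]$. Therefore, on $aM$,
$$\FPP(aM)\le\Pr(Z_n\ge1)\le\eta^{-1}\Pr(Z_{n+j}\ne Z_n).$$
The last term tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Deep projections}

Write $M_{(n)}:=M_v$ for $v\in\cL_n$. These subgroups are normal in $A$, and they increase with $n$ because $M[1]\le M$. Let
$$L:=\overline{\bigcup_{n\ge0}M_{(n)}}\le G.$$
By the choice of $s$, the group $M_{(s)}$ is transitive on $\partial T$, and hence so is $L$. Also $L\ge N$ by Lemma \ref{lemma: orbits M}, so $Q:=G/L$ is topologically finitely generated.

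Fix $x\in\cL_1$. The union of the groups $\st_{M_{(n)}}(x)$ is dense in $\st_L(x)$, so $L_x\le L$. Since $A=L\st_A(x)$, taking sections at $x$ defines a continuous homomorphism
$$\varphi:A/L=\st_A(x)/\st_L(x)\longrightarrow A/L.$$

\begin{lemma}
\label{lemma: equicontinuous}
Every open subgroup $O$ of $A/L$ contains an open subgroup $O'$ with $\varphi(O')\le O'$.
\end{lemma}

\begin{proof}
As $G$ is fractal, $\varphi(Q)=Q$. A topologically finitely generated profinite group is Hopfian, so $\varphi$ restricts to an automorphism of $Q$. Choose an open characteristic subgroup $Q_0$ of $Q$ contained in $O$. It is normal in $A/L$, and $\varphi(Q_0)=Q_0$. By \eqref{equation: sections}, the continuous map $a\mapsto a^{-1}\varphi(a)$ sends $A/L$ into $Q$. Hence
$$O':=\{a\in O:\varphi(a)\in aQ_0\}$$
is an open subgroup. It contains $Q_0$, so $\varphi(O')\le O'Q_0=O'$.
\end{proof}

Let $\mathcal C\subseteq A/L$ be the set of cosets of $L$ on which $Z_1=Z_0$ identically, and put
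$$\cR:=\{a\in A:\varphi^n(aL)\in\mathcal C\text{ for all }n\ge0\}.$$
This set is a union of cosets of $L$, and it is invariant under conjugation.

\begin{theorem}
\label{theorem: criterion}
The following hold:
\begin{enumerate}[\normalfont(i)]
\item $\cR$ is open and closed in $A$;
\item every element of $\mathcal F:=\{a\in\cR:Z_0(a)\ge1\}$ fixes an end, and $\mathcal F\ne\emptyset$ if $\cR\ne\emptyset$;
\item if $aG\cap\cR=\emptyset$, then $\FPP(aM)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\mathcal C$ is a union of cosets of the image $O$ of $\St_A(s+1)$ in $A/L$. If $O'$ is as in Lemma \ref{lemma: equicontinuous}, then $\cR/L$ is a union of cosets of $O'$. This proves (i).

For (ii), let $a\in\cR$ fix a vertex $x'\in\cL_1$, and choose $y\in L$ with $(x')^y=x$. Then $a^y\in aL$ fixes $x$, and its section at $x$ is conjugate in $A$ to $a|_{x'}$. This section lies in $\varphi(aL)\subseteq\cR$, so $a|_{x'}\in\cR$. By induction, $a|_u\in\cR$ for every vertex $u$ fixed by $a$. In particular $Z_1(a|_u)=Z_0(a|_u)$, and \eqref{equation: recursion} gives $Z_{n+1}(a)=Z_n(a)$ for all $n$. So every element of $\mathcal F$ fixes an end. As $L$ is transitive on $\partial T$, each of its cosets contains an element fixing an end, and such an element has $Z_0\ge1$. This proves (ii).

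For (iii), by Lemma \ref{lemma: martingale} it suffices to show that if $b$ is rigid and $Z_0(b)\ge1$, then $bG$ meets $\cR$. We first note that the section of any $b'\in bM$ at a fixed vertex $u\in\cL_n$ is rigid. Indeed, $b'(u\ast M)\subseteq bM$, and by \eqref{equation: recursion} the functions
$$y\mapsto Z_{n+j}(b'(u\ast y))\quad\text{and}\quad y\mapsto Z_j(b'|_u\,y)$$
on $M$ differ by a constant.

The element $b$ preserves some $M$-orbit, and this orbit contains an end of the form $vxxx\cdots$ with $v\in\cL_s$. Choose $b'\in bM$ fixing this end, and put $b_i:=b'|_{vx^i}\in bG$. By the previous paragraph applied to $b'\st_M(vx^i)$, all elements of $b_iM_{(s+i)}$ are rigid.

Let $b_\infty\in bG$ be the limit of a convergent subsequence of $\{b_i\}$. It fixes every vertex $x^n$, and along this subsequence $b_{i+n}=b_i|_{x^n}$ converges to $b_\infty|_{x^n}$. The set of rigid elements is closed and the groups $M_{(i)}$ increase. So, for every $n\ge0$, the whole coset
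$$b_\infty|_{x^n}L=\varphi^n(b_\infty L)$$
consists of rigid elements, and therefore belongs to $\mathcal C$. Thus $b_\infty\in\cR$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Theorem: FPP}]
The set $\mathcal F$ is open and closed. If $\cR\neq\emptyset$, then Theorem \ref{theorem: criterion}(ii) gives $\FPP(A)\ge\mu_A(\mathcal F)>0$. If $\cR=\emptyset$, then $\FPP(aM)=0$ for every $a\in A$ by Theorem \ref{theorem: criterion}(iii), and integrating over $a$ gives $\FPP(A)=0$. So (i) is equivalent to $\cR=\emptyset$.

Assume (i), and let $\cN=M[n]$ be the subgroup of Theorem \ref{Theorem: large image} for $D$ and $k$. For every $a\in A$,
$$\FPP(a\cN)\le\sum_{u\in\cL_n,\ u^a=u}\FPP(a|_uM)=0.$$
Let $F_m(a)$ be the proportion of elements of $\pi_m(a\cN)$ that fix a vertex of $\cL_m$. The functions $F_m$ are continuous on the compact group $A$, and they decrease pointwise to $0$. By Dini's theorem, there is an $m$ such that $F_m<\eps$ everywhere. By Theorem~\ref{Theorem: large image}, for all but finitely many $\alpha\in\cX(D,k)$ the group $G_m(\alpha)$ is a union of cosets of $\pi_m(\cN)$. For these $\alpha$, the proportion of elements of $G_m(\alpha)$ with a fixed point in $f^{-m}(\alpha)$ is less than $\eps$, and so $\FPP(G_\infty(\alpha))<\eps$. This proves (ii).

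Assume now that (i) fails, so that $\mathcal F\ne\emptyset$. Choose $m\ge1$ such that $\mathcal F$ is a union of cosets of $\St_A(m)$. By Hilbert's irreducibility theorem, $G_m(\alpha)=\pi_m(A)$ for infinitely many $\alpha\in K$. These points lie in $\cX(1,1)$. Only finitely many of them lie in $P_f$, because the unique post-critical preimage of a free $K$-rational point is $K$-rational. For the others, $G_\infty(\alpha)$ is a closed subgroup of $A$ with full image in $\pi_m(A)$. Thus $\FPP(G_\infty(\alpha))\ge\mu_A(\mathcal F)>0$, and (ii) fails.

Finally, assume that $\FPP(G)=0$. If $\cR$ met $G$, it would contain a coset of $L$ inside $G$. Then $\mathcal F\cap G$ would be a non-empty open subset of $G$ consisting of elements that fix an end, which is impossible. Since $\cR$ is closed, some open subgroup $A'$ with $G\le A'\le A$ is disjoint from $\cR$. By Theorem \ref{theorem: criterion}(iii), $\FPP(A')=0$. The group $A'$ is the arithmetic iterated Galois group of $f$ over a finite extension of $K$, and so (i) holds over this extension.
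\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: primes}]
We recall the standard density bound; compare \cite[Theorem~6.1]{JonesManes}. Fix $m\ge1$. For all but finitely many $\mathfrak p\in P_f(a,\alpha)$, the congruence $f^n(a)\equiv\alpha$ holds with $n\ge m$. Then $f^m(x)\equiv\alpha$ has a solution over the residue field of $\mathfrak p$. With finitely many further exceptions, the Frobenius elements at $\mathfrak p$ therefore fix a point of $f^{-m}(\alpha)$. Applying Chebotarev's theorem and letting $m\to\infty$, we see that the upper density of $P_f(a,\alpha)$ is at most $\FPP(G_\infty(\alpha))$. Now (i) follows from Theorem~\ref{Theorem: FPP}.

By (i), for each $k$ all but finitely many points of $\mathcal E\cap\PP^1(K)$ have the form $f^k(\beta)$ with $\beta\in\PP^1(K)$. If $f^k(\beta)$ has height at most $X$, then $\beta$ has height $O(X^{1/d^k})$. The number of points of $\PP^1(K)$ of bounded height grows polynomially with the bound, so (ii) follows by taking $k$ large.
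\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. Abramovich and J. Harris, Abelian varieties and curves in $W_d(C)$, \textit{Compositio Math.} \textbf{78} (1991), 227--238.

\bibitem{AdamsHyde} O. Adams and T. Hyde, Profinite iterated monodromy groups of unicritical polynomials, arXiv:2504.13028.

\bibitem{BT} F. Bencs and L. M. T\'oth, Invariant random subgroups of groups acting on rooted trees, arXiv:1801.05801.

\bibitem{BridyTucker} A. Bridy and T. J. Tucker, Finite index theorems for iterated Galois groups of cubic polynomials, \textit{Math. Ann.} \textbf{373} (2019), 37--72.

\bibitem{CT1} A. Cadoret and A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, I, \textit{Duke Math. J.} \textbf{161} (2012), 2605--2634.

\bibitem{CT2} A. Cadoret and A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, II, \textit{Duke Math. J.} \textbf{162} (2013), 2301--2344.

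\bibitem{Faltings} G. Faltings, The general case of S. Lang's conjecture, in \textit{Barsotti Symposium in Algebraic Geometry}, Academic Press, 1994, 175--182.

\bibitem{FR} J. Fari\~na-Asategui and S. Radi, Fixed-point proportion of geometric iterated Galois groups, arXiv:2601.16173.

\bibitem{Frey} G. Frey, Curves with infinitely many points of fixed degree, \textit{Israel J. Math.} \textbf{85} (1994), 79--83.

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, ABC implies primitive prime divisors in arithmetic dynamics, \textit{Bull. Lond. Math. Soc.} \textbf{45} (2013), 1194--1208.

\bibitem{Gustafson} W. H. Gustafson, What is the probability that two group elements commute?, \textit{Amer. Math. Monthly} \textbf{80} (1973), 1031--1034.

\bibitem{HJM} S. Hamblen, R. Jones and K. Madhu, The density of primes in orbits of $z^d+c$, arXiv:1303.6513.

\bibitem{JonesComp} R. Jones, Iterated Galois towers, their associated martingales, and the $p$-adic Mandelbrot set, \textit{Compos. Math.} \textbf{143} (2007), 1108--1126.

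\bibitem{JonesLMS} R. Jones, The density of prime divisors in the arithmetic dynamics of quadratic polynomials, \textit{J. Lond. Math. Soc.} \textbf{78} (2008), 523--544.

\bibitem{JonesManes} R. Jones and M. Manes, Galois theory of quadratic rational functions, \textit{Comment. Math. Helv.} \textbf{89} (2014), 173--213.

\bibitem{Juul} J. Juul, Iterates of generic polynomials and generic rational functions, arXiv:1410.3814.

\bibitem{KN} J. K\"onig and D. Neftin, Reducible fibers of polynomial maps, \textit{Int. Math. Res. Not.} (2024).

\bibitem{KNR} J. K\"onig, D. Neftin and S. Rosenberg, Polynomial compositions with large monodromy groups and applications to arithmetic dynamics, arXiv:2401.17872.

\bibitem{Odoni1} R. W. K. Odoni, On the prime divisors of the sequence $w_{n+1}=1+w_1\cdots w_n$, \textit{J. Lond. Math. Soc.} \textbf{32} (1985), 1--11.

\bibitem{Odoni2} R. W. K. Odoni, The Galois theory of iterates and composites of polynomials, \textit{Proc. Lond. Math. Soc.} \textbf{51} (1985), 385--414.

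\bibitem{Radi} S. Radi, The inverse Galois problem of iterated Galois groups and their fixed-point proportion, arXiv:2608.14524.

\bibitem{SongTucker} X. Song and T. J. Tucker, Arithmetic discriminants and morphisms of curves, \textit{Trans. Amer. Math. Soc.} \textbf{353} (2001), 1921--1936.

\bibitem{Stichtenoth} H. Stichtenoth, \textit{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics \textbf{254}, Springer, 2009.

\bibitem{Vojta} P. Vojta, A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing, \textit{J. Amer. Math. Soc.} \textbf{5} (1992), 763--804.

\bibitem{Zheng} T. Zheng, On rigid stabilizers and invariant random subgroups of groups of homeomorphisms, arXiv:1901.04428.

\bibitem{Zhu} Z. Zhu, Finite-type geometric iterated monodromy for polynomials with wandering critical points, arXiv:2612.14364.

\end{thebibliography}

\end{document}
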